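# Real-time insulation by a fermionic Mott insulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum gas microscopes recognize a Mott insulator by its frozen site occupations, but the state is named for the absence of a current. That absence is hard to derive, because neither the spins nor the surrounding metal need have an energy gap. Here we prove that a Mott region of the Fermi-Hubbard model blocks transport in real time. On the square lattice the interaction must exceed $1+\sqrt2$ times the bandwidth. Under a weak but finite bias, the blockade lasts for a time exponential in the smallest of three quantities, set by the inverse temperature, the inverse field, and the thickness of the region. The bound is explicit, extends to zero temperature, and is independent of the size and nature of the reservoirs. We also bound the site occupations in coexisting Mott, band-insulating, and empty regions, without a local density approximation or a high-temperature series.

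---

Ultracold fermions in optical lattices realize the Hubbard model in a form that can be inspected atom by atom. Greif *et al.* imaged coexisting metals, Mott insulators (MIs), and band insulators, and identified them with a high-temperature series in the local density approximation [1]. Later experiments reached far lower temperatures [2–4] and showed that spin flows through a MI [5]. For bosons, experiments and approximate or numerical calculations indicate that Mott shells obstruct the flow of mass [6–8]. On the rigorous side, the charge gap of the Hubbard chain has long been known [9]. Grover recently proved a charge gap on any graph at strong repulsion, together with activated doping, decay of the Green's function, and insensitivity to boundary twists [10]. Those results concern equilibrium in a uniform potential. General theorems on slow dynamics either stop at a time exponential in the ratio of interaction to tunneling, however cold the gas [11], or require a global or local gap for all excitations [12–14]. To our knowledge, it has not been proved that cooling and thickening a MI makes it an exponentially good barrier between two metals.

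Here we prove this for the exact unitary dynamics. We build on Grover's estimate for doublon-hole lines in imaginary time [10], which has a bosonic precursor in [15]. From these lines we construct an operator that is close to the equilibrium weight and almost commutes with the *biased* Hamiltonian. This construction turns an equilibrium estimate into a bound at exponentially long real times. The work is analytical, and no new measurements or simulations are reported.

We consider a finite lattice $\Lambda$ with $\hbar=k_{\rm B}=1$, $U\ge0$, and

$$
H=-\sum_{x\ne y,\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma}+\sum_x\big(Un_{x\uparrow}n_{x\downarrow}-\mu_xn_x\big)+H' .\tag{1}
$$

The tunneling matrix is any Hermitian matrix, and $\mu_x$ includes the trap. We single out a region $M\subseteq\Lambda$. The term $H'$ is an arbitrary even Hermitian operator supported outside $M$. The gas starts in the state $\rho=e^{-\beta H}/Z$, with $\beta=1/T$.

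Let $w=\max_{x\in M}\sum_y|t_{xy}|$, let $t_*$ be the largest $|t_{xy}|$ inside $M$, and put $\alpha=1+\sqrt2$. The depth $d_x$ of a site is the number of hops needed to leave $M$, which is infinite if there is no way out. We call $M$ a *Mott region* with parameters $v\ge1$ and $\Delta>0$ if

$$
\min(\mu_x,\,U-\mu_x)\ \ge\ \alpha vw+\Delta\qquad\text{for all }x\in M.\tag{2}
$$

The factor $v$ leaves room for a bias. Our bounds involve

$$
\theta=\frac{\alpha vw}{\alpha vw+\Delta},\qquad \lambda=\frac{vt_*}{\sqrt2\,\Delta},\qquad \eta(L,d)=e^{-\Delta L/2}+\theta^{d}.
$$

We first establish what the images show. Under parity projection, the detected occupation $n_{\rm det}(x)$ is the probability that site $x$ holds exactly one atom.

**Theorem 1.** *Set $v=1$ and $\eta_x=\eta(\beta,d_x)$. In a Mott region, for every $x\in M$ and $R\subseteq M$,*

$$
1-n_{\rm det}(x)\le2\lambda\theta+2\eta_x^2,\tag{3}
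$$

$$
\Big|\sum_{x\in R}(\langle n_x\rangle-1)\Big|\le\frac{2\alpha\lambda}{\Delta}\sum_{x\in R,\ y\in M\setminus R}|t_{xy}|+2\sum_{x\in R}\eta_x^2.\tag{4}
$$

*If instead $\mu_x\le-w-\Delta$ throughout $M$, then $\langle n_x\rangle\le2\eta_x^2$ there. If $\mu_x\ge U+w+\Delta$ throughout $M$, then $2-\langle n_x\rangle\le2\eta_x^2$ there.*

In a wide, cold, sufficiently filled harmonic trap, the three cases give a Mott shell, an empty exterior, and a band-insulating core. The filling of the shell is one, up to a boundary term and exponentially small corrections. For the lattice of [1], with bandwidth $8\bar t=2w$, condition (2) can be met when $U/8\bar t>2.414\ldots$. This includes the central values $2.5$, $3.8$, and $15.3$ at which MIs were seen. The threshold is the same as Grover's, and Theorem 1 is a local adaptation of his method.

Our main result concerns dynamics. At real time $s=0$ we switch on a potential $\mathcal V=\sum_xV_xn_x$, so that

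$$
\rho(s)=e^{-i(H+\mathcal V)s}\,\rho\,e^{i(H+\mathcal V)s}.
$$

Call a bond *biased* if $t_{xy}\ne0$ and $V_x\neq V_y$. We assume that $[H',\mathcal V]=0$ and that both ends of every biased bond lie in $M$ at depth at least $d$. An example is a step that raises everything inside the middle of a Mott shell. Let $E$ be the largest $|V_x-V_y|$ on a bond, and let $\|A\|_p=(\mathrm{Tr}|A|^p)^{1/p}$.

**Theorem 2.** *Choose any $0<L\le\beta$ and put $p=\beta/L$. Let $M$ be a Mott region with $v\ge e^{LE/2}$. Define*

$$
B=4\alpha v\sum_{\rm bonds}|t_{xy}||V_x-V_y|,\qquad S_0=\frac{B}{\Delta^2}+\frac{\lambda LB}{2\Delta},\qquad\Gamma=(1+2\lambda)\,LB\,\eta(L,d)^2 .
$$

*Then for all real times $s$,*

$$
\big\|\rho(s)^{1/p}-\rho^{1/p}\big\|_p\ \le\ \delta(s):=3S_0+2\Gamma\,(|s|+L).\tag{5}
$$

The constant $S_0$ accounts for polarization of the barrier, and $\Gamma$ bounds the leakage rate. Neither depends on the reservoirs or on the state of the spins.

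For $L=\beta$, Eq. (5) bounds the trace norm. The probability of any set of images, or of any other measurement outcome, then changes by at most $\delta(s)/2$. A smaller $L$ allows the bias to stay fixed as $T\to0$. For $L\le\beta/2$, an outcome with equilibrium probability $P_0$ has probability

$$
P_s\le\big(P_0^{\,L/\beta}+\delta(s)\big)^2\tag{6}
$$

at time $s$. Density profiles that are sufficiently rare in equilibrium therefore stay unlikely.

The theorem also bounds dissipation. Let $W$ be the difference between measurements of $H$ at times $s$ and $0$. Its mean is $\langle\mathcal V\rangle_0-\langle\mathcal V\rangle_s$. For a step, this is the bias times the number of transferred atoms, which grows linearly in time for a conductor between large reservoirs. For a Mott region and $L\le\beta/2$,

$$
\big\langle(1-e^{-LW})^2\big\rangle\le2\delta(s),\qquad{\rm Prob}\big(|W|\ge1/L\big)\le6\,\delta(s).\tag{7}
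$$

The right sides do not depend on $\beta$, so (7) also holds at zero temperature.

To read off the duration of the blockade, fix $v>1$, $\Delta$, and a tolerance $\zeta$. With $n_b$ biased bonds, put $b=4\alpha vt_*n_b$, so that $B\le bE$. Choose

$$
\xi=\min\Big\{2\ln v,\ \frac{2\zeta\Delta}{\lambda b}\Big\},\qquad L=\min\Big\{\beta,\ \frac\xi E,\ \frac{2d}{\Delta}\ln\frac1\theta\Big\}.
$$

Then $S_0\le\zeta+bE/\Delta^2$ and

$$
\Gamma\le4(1+2\lambda)\,b\,\xi\,\max\big\{e^{-\Delta/T},\ e^{-\xi\Delta/E},\ \theta^{2d}\big\}.\tag{8}
$$

The three exponentials have the forms expected for thermal activation, dielectric breakdown [16], and tunneling through the barrier. At $\mu_x=U/2$, the activation energy can be taken as $\Delta=U/2-O(w)$. Equation (8) includes all many-body processes, among them those assisted by gapless spins.

The constants are useful at experimental couplings. Take the strongest interaction of [1], $U/h=25.2$ kHz, with tunnelings of $0.279$ and $0.133$ kHz. Consider a channel 10 sites wide along the stronger tunneling, blocked by 16 rows at $\mu_x=U/2$. Apply a step of $50$ Hz at the middle, so that $d=8$, and take $L=\beta$.

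- At the reported temperature $T=0.05\,U$, Eq. (5) keeps $\|\rho(s)-\rho\|_1$ below $0.08$ for $10$ ms.
- At $T/h=0.5$ kHz, about $0.02\,U$, it gives $3S_0\approx0.046$ and $\Gamma\approx1.4\times10^{-5}\,{\rm s}^{-1}$. The same guarantee then lasts $10^3$ s.

A ballistic channel of this width would carry up to $10^3$ atoms per second at the same bias.

The result has limits. It concerns the closed single-band model with a grand-canonical initial state. It is informative only for $B\ll\Delta^2$, so the certified bias decreases with the cross section of the barrier. We prove no matching lower bound on the leakage. The shells seen at intermediate coupling in [1] are too warm and thin for $\Gamma$ to be small, so there is no conflict with the equilibration inferred there. At lower temperatures, Eq. (8) favors cooling schemes that move atoms before a thick Mott shell has formed. A microscope with a programmable potential could test the dependence on temperature, field, and thickness separately.

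---

# Supplementary Material

## I. Defect lines

### A. Histories

For $x\in M$ let $q_x=n_x-1$. After adding a constant to $H$, the on-site energies are

$$
\varepsilon_x(0)=0,\qquad\varepsilon_x(-1)=\mu_x,\qquad\varepsilon_x(1)=U-\mu_x.
$$

Write $H=H_0-\sum t_{xy}T_{xy}$ with $T_{xy}=\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma}$. The sum runs over ordered pairs with at least one site in $M$. The operators $H_0$, $\mathcal V$, and $q_x$ $(x\in M)$ all commute.

A *history* on $[0,L]$ consists of initial eigenvalues of the $q_x$ and of $\mathcal V$, with projector $\Pi$, and of hops $y_j\to x_j$ at times $\tau_1<\dots<\tau_n$. It determines $q_x(\tau)$ and $\mathcal V(\tau)$ at all times. For a function $F$ of the history, define the operator

$$
K_L[F]=\sum\!\!\int F\ e^{-(L-\tau_n)H_0}\,t_{x_ny_n}T_{x_ny_n}\cdots t_{x_1y_1}T_{x_1y_1}\,e^{-\tau_1H_0}\,\Pi ,
$$

where we sum over discrete data and integrate over hop times. The Dyson series states that $K_L[1]=e^{-LH}$. Every $F$ below is bounded by $C^{n+1}$ for some $C$, so all series converge absolutely on a finite lattice.

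A *segment* is a maximal time interval in which a site of $M$ has $q_x=1$ or $q_x=-1$. At each of its ends in $M$, a hop begins or terminates exactly one segment. A hop inside $M$ therefore links two segments. For each direction $y\to x$ there are four types:

| Process | $(q_x,q_y)$ before and after | Norm $\kappa$ of $T_{xy}$ |
|---|---|---|
| hole moves | $(-1,0)\to(0,-1)$ | $1$ |
| doublon moves | $(0,1)\to(1,0)$ | $1$ |
| pair is created | $(0,0)\to(1,-1)$ | $\sqrt2$ |
| pair is annihilated | $(-1,1)\to(0,0)$ | $\sqrt2$ |

The last two norms follow because $T_{xy}^\dagger T_{xy}$ is twice the singlet projector on two singly occupied sites. A hop with only one end in $M$ is an *exit*, and we assign it $\kappa=\|T_{xy}\|=\sqrt2$.

Linked segments form disjoint, unbranched *lines*. A line is either *closed* or *open*. Each end of an open line lies at time $0$, at time $L$, or at an exit. A line $\gamma$ with $N(\gamma)$ hops has the weight

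$$
{\rm wt}(\gamma)=\prod_{\rm hops}v\kappa|t_{xy}|\prod_{\rm segments}e^{-\varepsilon_x(q)\ell},
$$

where $\ell$ is the duration of the segment. We write $\int d\gamma$ for the sum over discrete data and the integral over hop times.

### B. Operator bound

The following lemma is the Hölder-Peierls argument of [10], extended to several lines, to a subregion, and to operators on an open time interval.

**Lemma 1.** *Let $K(\gamma_1,\dots,\gamma_k)$ be the sum of the operators of all histories that contain the given distinct lines, with the hop times of these lines held fixed. For $p=\beta/L\geq1$,*

$$
\|K(\gamma_1,\dots,\gamma_k)\|_p\le Z^{1/p}\prod_jv^{-N(\gamma_j)}\,{\rm wt}(\gamma_j).\tag{S1}
$$

*Proof.* The hops of the given lines cut $[0,L]$ into intervals of lengths $\ell_i$. In interval $i$ the lines occupy a set $X_i$ with prescribed charges. Let $\Pi_i$ project onto these charges, and let $\mathcal E_i$ be the sum of their on-site energies.

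A history contains the lines exactly when it contains their hops, has the prescribed charges, and has no further hop touching $X_i$ during interval $i$. Summing the further hops gives $\Pi_ie^{-\ell_iH_i}$, where $H_i$ is $H$ with all tunneling that touches $X_i$ deleted. Thus $K(\gamma_1,\dots,\gamma_k)$ is a product of these factors and of projected hops of norm at most $\kappa|t_{xy}|$.

The sites of $X_i$ are decoupled in $H_i$, and their singly occupied states have zero energy. Hence

$$
{\rm Tr}\,\Pi_ie^{-\beta H_i}\le e^{-\beta\mathcal E_i}\,{\rm Tr}\,e^{-\beta H_i}\le e^{-\beta\mathcal E_i}Z.
$$

The last step is the Peierls-Bogoliubov inequality, since the deleted hops have zero mean in the Gibbs state of $H_i$. Therefore $\|\Pi_ie^{-\ell_iH_i}\|_{\beta/\ell_i}\le e^{-\ell_i\mathcal E_i}Z^{\ell_i/\beta}$. Hölder's inequality for Schatten norms, with $\sum_i\ell_i/\beta=1/p$, gives (S1). ∎

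### C. Sums over lines

An *arm* is the part of a line followed from a given point in a given direction. If we drop self-avoidance, the weight of an arm becomes the probability density of a killed random walk, whose clock is the total duration traversed.

From site $x$ and charge $q$, this walk jumps to $(y,q)$ at rate $v|t_{xy}|$. It jumps to $(y,-q)$ at rate $\sqrt2v|t_{xy}|$, and then reverses its direction in imaginary time. For $y\notin M$ it exits at rate $\sqrt2v|t_{xy}|$. These rates sum to at most $\alpha vw$. The remainder of $\varepsilon_x(q)$ is a killing rate, which is at least $\Delta$ by (2).

The walk therefore survives for a duration $r$ with probability at most $e^{-\Delta r}$. It makes at least $k$ jumps, counting an exit as a jump, with probability at most $\theta^k$. We use this in two ways.

*Open lines.* Put $m(\tau)=\min(\tau,L-\tau)$. The arms from $(x,\tau)$ to an end of the line have total weight at most

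$$
e^{-\Delta m(\tau)}+\theta^{d_x}.\tag{S2}
$$

*Closed lines.* Cut a closed line at a marked point or hop at time $\tau$, and at its earliest hop at time $\tau'<\tau$. Each of the two arms stops when it first reaches $\tau'$. Their endpoints determine the earliest hop, whose weight is at most $\sqrt2vt_*=2\Delta\lambda$. Excluding any marked hop, the total weight is at most

$$
2\Delta\lambda\,e^{-2\Delta(\tau-\tau')}\,d\tau'.\tag{S3}
$$

Let $\Phi_\gamma(\tau,\tau')$ be the change of $\mathcal V$ from time $\tau$ to time $\tau'$ due to the hops of $\gamma$. Let $A_\gamma(\tau,\tau')$ be the sum of $|V_x-V_y|$ over these hops. To estimate a sum containing $A_\gamma$, we mark one hop. Summing over its bond, two directions, and four types gives

$$
\sum_{\rm bonds}2(2+2\sqrt2)\,v|t_{xy}||V_x-V_y|=B.
$$

For $h\ge0$, Eq. (S2) now implies

$$
\int_{\rm open}d\gamma\,{\rm wt}(\gamma)\sum_{\rm hops}|V_x-V_y|\,h(\tau)\le B\int_0^Lh(\tau)\big(e^{-\Delta m(\tau)}+\theta^d\big)^2d\tau.\tag{S4}
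$$

For $0<a\le z$, integrating (S3) over $\tau>z$ gives

$$
\int_{\rm closed}d\gamma\,{\rm wt}(\gamma)\,\mathbf 1[\text{first hop}<a]\,A_\gamma(z,L)\le B\lambda\int_0^ae^{-2\Delta(z-\tau')}d\tau'.\tag{S5}
$$

The time-reflected inequality holds as well.

For a closed line, $\Phi_\gamma(0,z)$ is the sum of $V_xq_x$ over its segments at time $z$. In particular $\Phi_\gamma(0,L)=0$, so $|\Phi_\gamma(0,z)|\le\mathbf 1[\text{first hop}<z]\,A_\gamma(z,L)$. Taking $a=z$ in (S5) yields

$$
\int_{\rm closed}d\gamma\,{\rm wt}(\gamma)\,|\Phi_\gamma(0,z)|\le\frac{B\lambda}{2\Delta}.\tag{S6}
$$

This bound uses no assumption on depth. It holds for any real function $V_x$ on $M$, with $B$ summed over the bonds inside $M$.

## II. Site occupations

### A. Mott region

Take $L=\beta$ and $v=1$. By cyclicity of the trace, a function $F$ of the charges has mean $Z^{-1}{\rm Tr}\,K_\beta[F(q(\beta/2))]$.

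The indicator of $q_x(\beta/2)\neq0$ counts the lines through $(x,\beta/2)$. By Lemma 1, its mean is at most their total weight. For each of the two charges, the open lines contribute at most $\eta_x^2$ by (S2). For closed lines, the arm that starts forward in time must jump before it can descend, which adds a factor $\theta$ to (S3). Integration over $\tau'$ gives $\lambda\theta$ per charge. This proves (3).

For (4), split $\sum_{x\in R}q_x(\beta/2)$ into contributions from individual lines. The open lines give at most $2\sum_{x\in R}\eta_x^2$. The closed lines are bounded by (S6), with $V_x$ the indicator of $R$.

### B. Empty and band-insulating regions

Suppose $\mu_x\le-w-\Delta$ on $M$. For $x\in M$,

$$
c_{x\sigma}H=(H+Un_{x,-\sigma}-\mu_x)\,c_{x\sigma}-\sum_yt_{xy}c_{y\sigma}.
$$

Put $\varphi_x(\tau)=\|c_{x\sigma}\rho^{\tau/\beta}\|_{\beta/\tau}$, which is at most 1 on every site. Duhamel's formula, Hölder's inequality, and ${\rm Tr}\,e^{-\beta(H+Un_{x,-\sigma})}\le Z$ give

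$$
\varphi_x(\tau)\le e^{-(w+\Delta)\tau}+\int_0^\tau e^{-(w+\Delta)\ell}\sum_y|t_{xy}|\,\varphi_y(\tau-\ell)\,d\ell .
$$

Iterate this inequality inside $M$. The remainder after $k$ steps is at most $[w/(w+\Delta)]^k$. The series is the probability that a walk with jump rates $|t_{xy}|$ and killing rate at least $\Delta$ either survives for time $\tau$ or leaves $M$. Thus $\varphi_x(\tau)\le e^{-\Delta\tau}+\theta^{d_x}$, and $\langle n_{x\sigma}\rangle=\varphi_x(\beta/2)^2\le\eta_x^2$.

The particle-hole transformation sends $\mu_x$ to $U-\mu_x$ and preserves $|t_{xy}|$. It gives the band-insulating case and completes the proof of Theorem 1. ∎

## III. Dynamics under a bias

### A. An almost conserved operator

Theorem 2 is trivial for $E=0$. Otherwise, by continuity in $L$, we may assume $v>e^{LE/2}$. Choose $0<a<L/3$ so small that $v\ge e^{(L+a)E/2}$. We will let $a\to0$.

For $0\le u\le a$, consider the time window $I_u=(u,\,u+L-a)$, with center $z_u=u+(L-a)/2$. Define

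$$
\widetilde{\mathcal V}_u=\mathcal V(z_u)-\sum_{\gamma\ {\rm closed},\ \gamma\subset I_u}\Phi_\gamma(0,z_u).
$$

This is the bias energy with the polarization of virtual pairs removed. It plays the role of the dressed charge known for gapped systems [17], but it is defined on histories and needs no spectral gap. Set

$$
Y_u=K_L\Big[\exp\Big(L\widetilde{\mathcal V}_u-\int_0^L\mathcal V(\tau)\,d\tau\Big)\Big],\qquad Y=\frac1a\int_0^aY_u\,du .
$$

The factor $e^{-\int\mathcal V}$ turns the Dyson series of $H$ into that of $H_V=H+\mathcal V$. The quantity $\widetilde{\mathcal V}_u$ depends only on the history inside $I_u$, and in the same way for every $u$. We can therefore sum freely over the history outside the window:

$$
Y_u=e^{-(a-u)H_V}\,G\,e^{-uH_V},
$$

with an operator $G$ that does not depend on $u$. Hence $dY_u/du=[H_V,Y_u]$, and

$$
[H_V,Y]=\frac{Y_a-Y_0}{a}.\tag{S7}
$$

Since $\mathcal V(\tau)-\mathcal V(z_u)=\sum_\gamma\Phi_\gamma(z_u,\tau)$, the exponent in $Y_u$ is also a sum over lines:

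$$
Y_u=K_L\Big[\prod_\gamma e^{-g_u(\gamma)}\Big],
$$

$$
g_u(\gamma)=\int_0^L\Phi_\gamma(z_u,\tau)\,d\tau+L\,\mathbf 1[\gamma\text{ closed},\ \gamma\subset I_u]\,\Phi_\gamma(0,z_u).\tag{S8}
$$

The bias energy of the reservoirs has canceled. Only lines that use a biased bond have $g_u\ne0$.

### B. Estimates for one line

Let $g(\gamma)$ be the value of (S8) at $a=u=0$.

*Growth with the number of hops.* A hop at time $\tau$ contributes $(V_x-V_y)(L-\tau)$ to the integral in (S8) if $\tau>z_u$. It contributes $-(V_x-V_y)\tau$ if $\tau<z_u$. For a closed line inside $I_u$, the potential differences sum to zero, so

$$
g_u(\gamma)=\int_0^L\Phi_\gamma(0,\tau)\,d\tau=\sum_{\rm hops}(V_x-V_y)\Big(\frac L2-\tau\Big).
$$

In all cases $|g_u|\le N(\gamma)E(L+a)/2$, and therefore

$$
e^{|g_u(\gamma)|}\le v^{N(\gamma)}.\tag{S9}
$$

*Total size.* For closed lines $g=\int_0^L\Phi_\gamma(0,\tau)d\tau$, and (S6) applies. For open lines we use (S4) with $h=m$, together with

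$$
\int_0^Lm\,(e^{-\Delta m}+\theta^d)^2d\tau\le4\int_0^{L/2}m\,(e^{-2\Delta m}+\theta^{2d})\,dm\le\frac1{\Delta^2}+\frac{L^2\theta^{2d}}2 .
$$

Adding the two contributions gives

$$
S:=\int d\gamma\,{\rm wt}(\gamma)\,|g(\gamma)|\le S_0+\tfrac12BL^2\theta^{2d}\le S_0+\tfrac12L\Gamma.\tag{S10}
$$

*Dependence on the window.* For open lines define $r(\gamma)=A_\gamma(z_0,z_a)$. For closed lines define

$$
r(\gamma)=\mathbf 1[\text{first hop}<a]\,A_\gamma(z_0,L)+\mathbf 1[\text{last hop}>L-a]\,A_\gamma(0,z_a).
$$

We claim that, up to sets of measure zero,

$$
|g_u-g|\le Lr,\qquad|g_a-g_0|\le Lr.\tag{S11}
$$

For an open line, moving the center from $z$ to $z'$ changes (S8) by $-L\Phi_\gamma(z,z')$. All centers involved lie in $[z_0,z_a]$, which gives the claim.

For a closed line, $g_u=g-L\,\mathbf 1[\gamma\not\subset I_u]\,\Phi_\gamma(0,z_u)$. The differences in (S11) vanish unless one of the indicators in $r$ equals one. A nonzero difference has modulus $L|\Phi_\gamma(0,z)|$ with $z\in[z_0,z_a]$, or $L|\Phi_\gamma(z_0,z_a)|$. Because $\Phi_\gamma(0,L)=0$, each of these is at most $L\min\{A_\gamma(z_0,L),A_\gamma(0,z_a)\}$. This proves (S11).

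Finally, $m(\tau)\ge z_0$ on $[z_0,z_a]$. Equations (S4), (S5), and the reflection of (S5) give

$$
\int d\gamma\,{\rm wt}(\gamma)\,r(\gamma)\le aB\Big[\big(e^{-\Delta z_0}+\theta^d\big)^2+2\lambda e^{-2\Delta(z_0-a)}\Big].
$$

As $a\to0$ we have $z_0\to L/2$, so

$$
L\int d\gamma\,{\rm wt}(\gamma)\,r(\gamma)\le a\,\big(\Gamma+o(1)\big).\tag{S12}
$$

This is the source of the exponential smallness. A line is sensitive to a shift of the window only if two arms run from a biased bond to the reservoirs or across nearly half the interval.

### C. Proof of Theorem 2

Put $F_u=e^{-g_u}-1$. By (S9), (S11), and the mean value theorem,

$$
|F_u|\le v^{N}\big(|g|+Lr\big),\qquad|F_a-F_0|\le v^{N}Lr .
$$

Expanding $\prod_\gamma(1+F_u(\gamma))$ over subsets of lines gives

$$
Y_u=e^{-LH}+\sum_{k\ge1}\frac1{k!}\int d\gamma_1\cdots d\gamma_k\ K(\gamma_1,\dots,\gamma_k)\prod_jF_u(\gamma_j),
$$

where $K=0$ for incompatible lines. Apply Lemma 1, in which the factors $v^{-N}$ cancel the factors $v^{N}$, and drop the compatibility constraint. With (S12), this gives

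$$
\|Y-e^{-LH}\|_p\le Z^{1/p}\big(e^{S+O(a)}-1\big).\tag{S13}
$$

For $Y_a-Y_0$, telescope $\prod_jF_a(\gamma_j)-\prod_jF_0(\gamma_j)$ into $k$ terms, each with one factor $F_a-F_0$. The same estimate, with (S7) and (S12), gives

$$
\|[H_V,Y]\|_p\le Z^{1/p}e^{S+O(a)}\big(\Gamma+o(1)\big).\tag{S14}
$$

Schatten norms are unitarily invariant, so

$$
\big\|e^{-iH_Vs}e^{-LH}e^{iH_Vs}-e^{-LH}\big\|_p\le2\|Y-e^{-LH}\|_p+|s|\,\|[H_V,Y]\|_p .
$$

Divide by $Z^{1/p}$, insert (S13) and (S14), and let $a\to0$:

$$
\|\rho(s)^{1/p}-\rho^{1/p}\|_p\le2(e^S-1)+e^S\,\Gamma|s|.
$$

If $S\le\ln2$, the right side is at most $3S+2\Gamma|s|$. If $S>\ln2$, that bound holds anyway, because the left side is at most $2<3S$. Equation (S10) now gives (5). ∎

## IV. Image and work statistics

Let $p=\beta/L\ge2$.

### A. Rare images

Let $\Pi$ project onto a measurement outcome. Hölder's inequality and (5) give

$$
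P_s^{1/2}=\|\Pi\rho(s)^{1/2}\|_2\le\|\Pi\rho(s)^{1/p}\|_p\le\|\Pi\rho^{1/p}\|_p+\delta(s).
$$

Jensen's inequality in an eigenbasis of $\Pi\rho^{2/p}\Pi$ on the range of $\Pi$ gives

$$
\|\Pi\rho^{1/p}\|_p^p={\rm Tr}\,(\Pi\rho^{2/p}\Pi)^{p/2}\le{\rm Tr}\,\Pi\rho=P_0.
$$

This proves (6).

### B. Dissipated work

Let $H|j\rangle=E_j|j\rangle$. The outcome $W=E_k-E_j$ arises with probability $Z^{-1}e^{-\beta E_j}|\langle k|e^{-iH_Vs}|j\rangle|^2$. Put $y=e^{-LW}$. Unitarity gives $\langle y^p\rangle=1$, the quantum Jarzynski identity [18], and hence $\langle y^2\rangle\le1$. Hölder's inequality and (5) give

$$
\langle y\rangle={\rm Tr}\,\rho(s)^{1-1/p}\rho^{1/p}=1+{\rm Tr}\,\rho(s)^{1-1/p}\big(\rho^{1/p}-\rho(s)^{1/p}\big)\ge1-\delta(s).
$$

Thus $\langle(1-y)^2\rangle\le2\delta(s)$. If $|W|\ge1/L$, then $(1-y)^2\ge(1-e^{-1})^2>1/3$, and Markov's inequality completes (7). On a finite lattice the distribution of $W$ converges as $\beta\to\infty$. Taking this limit at fixed $L$ proves (7) for the equal mixture of ground states. ∎
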